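\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\state}[1]{\varphi[#1]}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\rk}{rk}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\title[Unbounded free stochastic measures]{Free stochastic measures of unbounded processes: the exact moment condition}
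\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L54; Secondary 60G51, 60H05}

\begin{document}

\begin{abstract}
For every set partition, we find the exact range of $L^p$ assumptions that guarantee the existence of the corresponding stochastic measure of a tuple of free L\'evy processes. Throughout this range, Anshelevich's formula for that measure in terms of free cumulants and diagonal measures, known for bounded processes, remains valid.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a free L\'evy process and $\pi$ a partition of $\set{1, \ldots, k}$. Informally, the stochastic measure attached to $\pi$ is
\[
\St_\pi = \int_{\set{s \in [0,1)^k : \ s_i = s_j \Leftrightarrow i \stackrel{\pi}{\sim} j}} dX(s_1) \, dX(s_2) \cdots dX(s_k).
\]
The partition with one class gives the diagonal measure $\Delta_k$, and the partition into singletons gives the off-diagonal integral $\psi_k$. Following the work of Rota and Wallstrom \cite{RW97} on classical processes, Anshelevich \cite{Ans00,Ans02} defined these objects as limits of Riemann sums. For bounded processes he proved that the limits exist in norm and vanish when $\pi$ has a crossing. The main theorem of \cite{Ans02} computes the remaining ones: each inner class of $\pi$ can be replaced by a free cumulant, and what is left is the off-diagonal integral of the diagonal measures of the outer classes.

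A free L\'evy process is bounded only if its L\'evy measure has compact support. Beyond this case, Anshelevich and Wang \cite{AW18} showed that the sums defining $\Delta_k$ always converge in distribution, and that they converge in measure for free compound Poisson processes. Yang \cite[Proposition 8.4]{Yan25} then obtained convergence in measure for all free L\'evy processes. By inclusion-exclusion, this also takes care of the sums in which only \emph{neighboring} indices have to be distinct, which is the form of the multiple integral used in \cite{AW18}. We know of no earlier result on $\St_\pi$ for unbounded processes and general $\pi$, or even on $\psi_3$.

One might expect the theorem of \cite{Ans02} to hold whenever the cumulants in it are finite. In this paper we show that this is false, and find the condition that replaces it. For a single process the answer is a critical exponent
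\[
p(\pi) = \max_A \frac{2 \abs{A}}{1 + r(A)},
\]
where $A$ ranges over the sets of positions that are enclosed by other classes of $\pi$, and $r(A)$ is the number of runs of $\pi$ on $A$ (Definition \ref{Defn:adm}). The theorem holds for all processes with a finite moment of order $p$ if and only if $p \geq p(\pi)$. For $\psi_k$, $k \geq 3$, the exponent is $2(k-2)/(k-1)$. We obtain the corresponding necessary and sufficient condition for tuples of processes, with a separate exponent in each position, and for crossing as well as noncrossing partitions.

As in \cite{Ans00,Ans02}, we estimate norms by expanding high moments into free cumulants, and we use the model of Nica and Speicher \cite{NS96} for compound Poisson processes. The main estimate, Lemma \ref{Lemma:norm}, is a weighted relative of the Haagerup-type inequalities for reduced words in \cite{RX06,JPX07}. It is combined with truncation at a level depending on the summation indices, a device familiar from laws of large numbers. The same estimate is used to verify the counterexamples.

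\section{Preliminaries}

For background on free cumulants we refer to \cite{NS06}, and for unbounded operators to \cite{BV93,FK86}.

\subsection{Notation}

We write $[k] = \set{1, \ldots, k}$. For nonempty $A \subset [k]$, $\overline{A}$ is the set of integers from $\min A$ to $\max A$, and $A < A'$ means $\max A < \min A'$. For a $k$-tuple $\mb{X}$ and $B \subset [k]$, $(B; \mb{X})$ is the sub-tuple indexed by $B$. For a multi-index $\bar{v}$ we put $\mb{y}_{\bar{v}} = y^{(1)}_{v_1} \cdots y^{(k)}_{v_k}$. The notation $x \lesssim y$ means $x = O(y)$, and $x \asymp y$ means $x \lesssim y \lesssim x$. We use the conventions $1/0 = \infty$ and $1/\infty = 0$.

\subsection{Partitions}

$\Part(k)$ and $\NC(k)$ are the lattices of all partitions and of noncrossing partitions of $[k]$, with extreme elements $\hat{0}$ and $\hat{1}$. A class $C$ of a noncrossing partition is \emph{inner} if $C \subset \overline{B}$ for another class $B$, and \emph{outer} otherwise. Let $[N]^k_{\geq \pi}$ be the set of $\bar{v} \in [N]^k$ that are constant on each class $B$ of $\pi$, with value $v_B$. Let $[N]^k_\pi$ be the subset on which the $v_B$ are distinct. With $\Mob$ the M\"obius function of $\Part(k)$,
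\begin{equation}
\label{Mobius}
1_{[N]^k_\pi} = \sum_{\sigma \geq \pi} \Mob(\pi, \sigma) \, 1_{[N]^k_{\geq \sigma}}.
\end{equation}

\begin{Defn}
\label{Defn:adm}
Let $\pi \in \Part(k)$ and $\emptyset \neq A \subset [k]$. List $A$ in increasing order, and cut the list wherever two consecutive entries belong to different classes of $\pi$. The pieces are the \emph{runs} of $A$, and $r(A)$ is their number. The set $A$ is \emph{enclosed} if there are points $i < \min A$ and $i' > \max A$ whose classes, equal or not, are both disjoint from $\overline{A}$. Exponents $p_1, \ldots, p_k \in [0, \infty]$ are \emph{admissible} for $\pi$ if
\begin{equation}
\label{adm}
\sum_{j \in A} \frac{1}{p_j} \leq \frac{1 + r(A)}{2} \qquad \text{for every enclosed set } A.
\end{equation}
\end{Defn}

Points of the first and last runs of $[k]$ belong to no enclosed set, so their exponents are unrestricted. For every other point, $\set{j}$ is enclosed, and \eqref{adm} gives $p_j \geq 1$. An inner class $C$ of a noncrossing partition is enclosed and has one run, so \eqref{adm} gives $\sum_{j \in C} 1/p_j \leq 1$.

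\subsection{Unbounded operators and free cumulants}

Let $\mc{A}$ be a von Neumann algebra with a faithful normal tracial state $\varphi$, and $L^0(\mc{A})$ the algebra of affiliated operators. Write $\rk x$ for the trace of the support of $\abs{x}$. It is subadditive, and $\rk(x y z) \leq \rk y$. Let
\[
\mc{N}(\eta, \lambda) = \set{x : \state{1_{(\lambda, \infty)}(\abs{x})} \leq \eta} = \set{x' + x'' : \rk x' \leq \eta, \ \norm{x''} \leq \lambda}.
\]
These sets form a base of closed neighborhoods of $0$ for convergence in measure, which makes $L^0(\mc{A})$ a complete topological algebra. A net is \emph{asymptotically bounded} if for every $\eta > 0$ there is a $\lambda$ such that the net eventually lies in $\mc{N}(\eta, \lambda)$. A net that converges in measure, or whose absolute values converge in distribution, has this property.

Free cumulants are denoted by $R$. By H\"older's inequality, $R(x_1, \ldots, x_n)$ is defined for $x_j \in L^{p_j}$ with $\sum 1/p_j \leq 1$, and by truncation mixed cumulants of free variables still vanish. The formula for cumulants in terms of moments has at most $4^n$ terms, with coefficients bounded by $4^n$. So the Cauchy--Schwarz inequality gives
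\begin{equation}
\label{cumulant}
\abs{R(x_1, \ldots, x_n)} \leq 16^n \norm{x_1}_2 \norm{x_n}_2 \qquad (n \geq 2, \ \norm{x_j} \leq 1).
\end{equation}

We use two further facts. First, for centered free $x_i$, with constants depending only on $p$,
\begin{equation}
\label{Rosenthal}
\Bigl\Vert \sum x_i \Bigr\Vert_p \lesssim
\begin{cases}
(\sum \norm{x_i}_p^p)^{1/p}, & 1 \leq p \leq 2, \\
(\sum \norm{x_i}_p^p)^{1/p} + (\sum \norm{x_i}_2^2)^{1/2}, & 2 \leq p \leq \infty.
\end{cases}
\end{equation}
The first line follows by interpolating the map $(x_i) \mapsto \sum (x_i - \state{x_i})$ between $p = 1$ and $p = 2$. The second is the free Rosenthal inequality \cite[Theorem A]{JPX07}. Second, if $s$ is a standard semicircular variable free from an algebra containing $f_1, \ldots, f_n$, then \cite{NS96}
\begin{equation}
\label{model}
R(s f_1 s, \ldots, s f_n s) = \state{f_1 \cdots f_n}.
\end{equation}

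\subsection{Stochastic measures}

All intervals $I \subset [0,1)$ are half-open. A \emph{free L\'evy process} is an additive map $I \mapsto X(I)$ into self-adjoint elements of $L^0(\mc{A})$ with free increments, such that the distribution of $X(I)$ depends only on $\abs{I}$ and tends to $\delta_0$ as $\abs{I} \to 0$. We write $X \in L^p$ if $X([0,1)) \in L^p$; for $p = 0$ this is no restriction.

\begin{Defn}
Let $\mb{X} = (X^{(1)}, \ldots, X^{(k)})$ be free L\'evy processes, and let $\mc{A}(I)$ be the von Neumann algebra generated by all $X^{(j)}(J)$ with $J \subset I$. The tuple is \emph{consistent} if the algebras $\mc{A}(I)$ are free for disjoint intervals $I$. For a subdivision $\mc{S} = (I_1, \ldots, I_N)$ of $[0,1)$ with mesh $\delta(\mc{S})$, put $X^{(j)}_i = X^{(j)}(I_i)$ and
\[
\St_\pi(\mb{X}, \mc{S}) = \sum_{\bar{v} \in [N]^k_\pi} \mb{X}_{\bar{v}}, \qquad
\St_\pi(\mb{X}) = \lim_{\delta(\mc{S}) \to 0} \St_\pi(\mb{X}, \mc{S}),
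\]
if the limit exists in measure. Put $\Delta = \St_{\hat{1}}$ and $\psi = \St_{\hat{0}}$.
\end{Defn}

The same notation applies to arbitrary functions of an interval in place of the $X^{(j)}$. Subdividing $I$ instead of $[0,1)$ turns $\Delta(B; \mb{X})$ into such a function. We write $R(C; \mb{X})$ for the joint cumulant of the operators $X^{(j)}([0,1))$, $j \in C$. In \cite{Ans02} a consistent tuple is also required to be jointly stationary. We do not need this, but our counterexamples satisfy it.

\begin{Main}
Let $\pi \in \Part(k)$ and $p_1, \ldots, p_k \in [0, \infty]$.
\begin{enumerate}
\item
Suppose that the exponents are admissible for $\pi$. Then $\St_\pi(\mb{X})$ exists for every consistent tuple with $X^{(j)} \in L^{p_j}$. It is $0$ if $\pi$ has a crossing. If $\pi$ is noncrossing, with outer classes $B_1 < \cdots < B_o$, then
\begin{equation}
\label{formula}
\St_\pi(\mb{X}) = \prod_{C \text{ inner}} R(C; \mb{X}) \cdot \psi(\Delta(B_1; \mb{X}), \ldots, \Delta(B_o; \mb{X})),
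\end{equation}
and all the objects on the right exist.
\item
Suppose that they are not admissible. Then there is a consistent tuple with $X^{(j)} \in L^{p_j}$ for which the net $\St_\pi(\mb{X}, \mc{S})$ is not asymptotically bounded. If $p_1 = \cdots = p_k$, one can take $X^{(1)} = \cdots = X^{(k)}$.
\end{enumerate}
\end{Main}

For $p_1 = \cdots = p_k = \infty$, formula \eqref{formula} is the main theorem of \cite{Ans02}, where the limits are shown to exist in norm. For equal exponents we get the following.

\begin{Cor}
Let $p(\pi)$ be the maximum of $2\abs{A}/(1 + r(A))$ over the enclosed sets, and $0$ if there are none. Then $\St_\pi(X, \ldots, X)$ exists for every free L\'evy process $X \in L^p$ if and only if $p \geq p(\pi)$.
\end{Cor}

\begin{Ex}
We have $p(\pi) = 0$ exactly when $[k]$ has at most two runs. So $\Delta(\mb{X})$ exists for every consistent tuple; for a single process this recovers the result of \cite{Yan25}. For $\pi = \hat{0}$, the enclosed sets are the nonempty subsets of $\set{2, \ldots, k-1}$, and $r(A) = \abs{A}$. So the critical exponents of $\psi_3, \psi_4, \psi_5, \ldots$ are $1, \frac{4}{3}, \frac{3}{2}, \ldots$.
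\end{Ex}

\begin{Ex}
For $\pi = ((1,4)(2)(3))$, the right-hand side of \eqref{formula} is $\state{X}^2 \Delta_2$. It makes sense for all $X \in L^1$, but $p(\pi) = 4/3$. For $\pi = ((1,6)(2,3)(4,5))$ it makes sense for all $X \in L^2$, but $p(\pi) = 8/3$. For the crossing partition $((1,3)(2,4))$ we have $p(\pi) = 1$, so the vanishing theorem of \cite{Ans00} also fails without moments.
\end{Ex}

\section{Proof of the theorem}

We first bound the Riemann sums in measure, uniformly over subdivisions. This will let us replace the increments by bounded operators, for which an $L^2$ computation suffices. Implied constants never depend on the subdivision.

\begin{Notation}
Fix a subdivision $\mc{S}$ and put $t_i = \abs{I_i}$. An \emph{array} is a family $y = (y_i)$ with $y_i \in L^0(\mc{A}(I_i))$. It is \emph{$K$-regular} if
\[
\norm{y_i} \leq K, \qquad \norm{y_i}_2^2 \leq K t_i, \qquad \abs{\state{y_i}} \leq K t_i.
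\]
For $0 < p < \infty$, it is \emph{$(p, \kappa)$-sparse} if $\rk y_i \leq \kappa t_i$ and $\norm{y_i}_p^p \leq \kappa t_i$. For $p = 0$ we keep only the rank condition, and for $p = \infty$ we require $y = 0$. An array has \emph{type $p$}, with constant $K$, if it is the sum of a $K$-regular and a $(p, K)$-sparse array. If $\mc{T}$ refines $\mc{S}$ and $y$ is an array on $\mc{T}$, then $\Sigma y$ is the array on $\mc{S}$ obtained by summing $y$ over the intervals contained in each $I_i$.
\end{Notation}

\begin{Lemma}
\label{Lemma:arrays}
The following hold, with new constants depending only on the old ones and on the exponents.
\begin{enumerate}
\item
Type $p$ implies type $p'$ for $p' \leq p$. The termwise product of arrays of types $p$ and $p'$ has type $(1/p + 1/p')^{-1}$. If $y$ has type $p \geq 1$, then $\abs{\state{y_i}} \lesssim t_i$ and $(y_i - \state{y_i})$ has type $p$.
\item
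If $y$ is regular, so is $\Sigma y$. If $y$ is $(p, \kappa)$-sparse and $\kappa \leq 1$, then $\Sigma y$ is $(p, O(\kappa))$-sparse.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $0 < p' \leq p < \infty$ we have $\norm{z}_{p'}^{p'} \leq \rk z + \norm{z}_p^p$. This, H\"older's inequality and $\abs{\state{b b'}} \leq \norm{b}_2 \norm{b'}_2$ give (1).

The regular case of (2) follows by centering and applying \eqref{Rosenthal} with $p = 2, \infty$. In the sparse case, rank is subadditive, and so is $\norm{\cdot}_p^p$ for $p \leq 1$. For $1 < p < \infty$, the means of the terms inside $I_i$ add up to $O(\kappa t_i)$, and for $p \geq 2$ so do their squared $L^2$ norms. Since $\kappa t_i \leq 1$, \eqref{Rosenthal} gives $\norm{(\Sigma y)_i}_p^p \lesssim \kappa t_i$.
\end{proof}

\begin{Notation}
Let $\sigma \in \Part(m)$, and let $t_1, \ldots, t_N \in (0,1]$ be weights. Denote by $\Gamma_\sigma$ the set of $\bar{v} \in [N]^m_{\geq \sigma}$ with $v_l \neq v_{l+1}$ for all $l < m$. For such $\bar{v}$ put
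\[
\tau_l(\bar{v}) = \prod_{D \in \sigma : \ l \in \overline{D}} t_{v_D}.
\]
\end{Notation}

\begin{Lemma}
\label{Lemma:norm}
Let $\mc{A}_1, \ldots, \mc{A}_N$ be free $*$-subalgebras of $\mc{A}$, and suppose that $\sum t_i \leq \Lambda$, where $\Lambda \geq 1$. For $\bar{v} \in \Gamma_\sigma$, let $y_l(\bar{v}) \in \mc{A}_{v_l}$ and $c(\bar{v}) \in \mathbb{C}$ satisfy
\[
\norm{y_l} \leq 1, \qquad \norm{y_l}_2^2 \leq \tau_l, \qquad \abs{\state{y_l}} \leq \tau_l, \qquad \abs{c} \leq \prod_{D \in \sigma} t_{v_D}^{(1 - |\overline{D}|)/2}.
\]
Then $T = \sum_{\bar{v} \in \Gamma_\sigma} c(\bar{v}) y_1(\bar{v}) \cdots y_m(\bar{v})$ satisfies $\norm{T} \leq (64 \Lambda)^m$.
\end{Lemma}

\begin{proof}
Expand $\state{(T T^*)^n}$ into free cumulants. Let $\tilde{\sigma} \in \Part(2nm)$ consist of $2n$ consecutive copies of $\sigma$, every second one reversed. We get a sum over $\rho \in \NC(2nm)$ and over multi-indices $\bar{u}$ that are constant on the classes of the join $\rho \vee \tilde{\sigma}$ in $\Part(2nm)$. Only those $\rho$ occur which do not connect two neighboring points of the same copy.

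Call a point \emph{first} or \emph{last} if it is the minimum or the maximum of its class in $\rho$. Let $w(j)$ be half the number of these two properties that $j$ has. By \eqref{cumulant}, and by the bound on the means for singletons, the product of the cumulants is at most $16^{2nm} \prod_j \tau_j^{w(j)}$ in absolute value. So the whole term is bounded by $16^{2nm} \prod_{D \in \tilde{\sigma}} t_{u_D}^{e(D)}$, where
\[
2 e(D) = 1 - |\overline{D}| + \sum_{j \in \overline{D}} 2 w(j).
\]
If $j, j+1 \in \overline{D}$, they lie in different classes of $\rho$. Then $j$ is last or $j+1$ is first, since otherwise these classes would cross. There are $|\overline{D}| - 1$ such pairs, and hence
\[
2 e(D) \geq 1_{\set{\min D \text{ is first}}} + 1_{\set{\max D \text{ is last}}}.
\]

Let $E$ be a class of $\rho \vee \tilde{\sigma}$. Its minimum is first and is the minimum of a class of $\tilde{\sigma}$. Its maximum is last and is the maximum of such a class. Therefore $\sum_{D \subset E} e(D) \geq 1$, and summation over $u_E$ gives a factor of at most $\Lambda$. There are at most $4^{2nm}$ partitions $\rho$, so $\norm{T}_{2n} \leq (64 \Lambda)^m$. Now let $n \to \infty$.
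\end{proof}

\begin{Lemma}
\label{Lemma:reduced}
Let $\sigma \in \Part(m)$. For $l \in [m]$, let $y^{(l)}$ be an array of type $2/a_l$, where $1 \leq a_l < \infty$, which is centered if $a_l \leq 2$. For $D \in \sigma$, let $\abs{c_D(i)} \leq t_i^{d_D}$, where
\begin{equation}
\label{count}
\sum_{l \in \overline{D} \setminus D} (a_l - 1) \leq \abs{D} - 1 + 2 d_D.
\end{equation}
Then for $0 < \eta \leq 1$,
\[
T = \sum_{\bar{v} \in \Gamma_\sigma} \prod_{D \in \sigma} c_D(v_D) \cdot \mb{y}_{\bar{v}} \in \mc{N}\bigl(O(\eta), O(\eta^{-\sum a_l/2})\bigr).
\]
\end{Lemma}

\begin{proof}
Fix $l$ and $\bar{v}$. Put $p = 2/a_l \leq 2$, $t = t_{v_l}$, and
\[
\eps_l = \eta \prod_{D : \ l \in \overline{D} \setminus D} t_{v_D}, \qquad \theta_l = \eps_l^{-1/p} \geq 1,
\]
so that $t \, \theta_l^{-p} = \eta \tau_l$. Write $y^{(l)}_{v_l} = b + z$ with $b$ regular and $z$ sparse, and let $\tilde{y}_l(\bar{v}) = b + z 1_{[0, \theta_l]}(\abs{z})$. From $\norm{z}_p^p \lesssim t$ we get
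\[
\rk (y^{(l)}_{v_l} - \tilde{y}_l) \lesssim \eta \tau_l, \qquad
\norm{\tilde{y}_l} \lesssim \theta_l, \qquad
\norm{\tilde{y}_l}_2^2 \lesssim \theta_l^{2-p} t \leq \theta_l^2 \tau_l.
\]
Also $\abs{\state{\tilde{y}_l}} \lesssim \theta_l^{1-p} t \leq \theta_l \tau_l$. For $p < 1$ this is a direct estimate. For $p \geq 1$ the array is centered, and we estimate the mean of the discarded part instead.

Replace the factors of $T$ by the $\tilde{y}_l$, one position at a time. At step $l$, fix $v_D$ for all classes with $l \in \overline{D}$. This determines $y^{(l)}_{v_l} - \tilde{y}_l$. Each remaining class lies entirely on one side of $l$. Its index affects only factors and constraints on that side, and its own weight $c_D$. So the sum over the remaining indices has the form $T' (y^{(l)}_{v_l} - \tilde{y}_l) T''$, and has rank $O(\eta \tau_l)$. The sum of $\tau_l$ over the fixed indices is $1$. Thus all the replacements together change $T$ by an operator of rank $O(\eta)$.

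In the new sum, divide each $\tilde{y}_l$ by a suitable constant multiple of $\theta_l$. The resulting operators satisfy the hypotheses of Lemma \ref{Lemma:norm}, and their coefficient is at most a constant times
\[
\eta^{-\sum a_l/2} \prod_{D \in \sigma} t_{v_D}^{\, d_D - \frac{1}{2} \sum_{l \in \overline{D} \setminus D} a_l}.
\]
By \eqref{count}, the exponent of $t_{v_D}$ is at least $(1 - |\overline{D}|)/2$. So Lemma \ref{Lemma:norm} applies.
\end{proof}

\begin{Lemma}
\label{Lemma:tight}
Let $p_1, \ldots, p_k > 0$ be admissible for $\pi$, and let $y^{(j)}$ be arrays of type $p_j$ with constant $K$. For every $\eta > 0$ there is a $\lambda$, depending only on $\eta$, $K$, $k$ and the exponents, such that $\St_\pi(\mb{y}, \mc{S}) \in \mc{N}(\eta, \lambda)$.
\end{Lemma}

\begin{proof}
Put $a(S) = \sum_{j \in S} 2/p_j$. We expand $\St_\pi(\mb{y}, \mc{S})$ into a bounded number of sums of the following form. The set $[k]$ is partitioned into \emph{segments}, each contained in a class of $\pi$ and each declared \emph{live} or \emph{dead}. For every segment $S$, the interval $\overline{S}$ meets no other live segment. The live segments $S_1 < \cdots < S_m$ carry arrays $y^S$ of type $2/a(S)$, and the dead ones carry scalars $c^S_i = O(t_i)$. The sum is
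\begin{equation}
\label{Wick}
\sum_{\bar{v} \in [N]^k_\pi} \prod_{S \text{ dead}} c^S_{v_S} \cdot y^{S_1}_{v_{S_1}} \cdots y^{S_m}_{v_{S_m}}.
\end{equation}
Initially all segments are live singletons. If two consecutive live segments lie in the same class, merge them and multiply their arrays. Otherwise, if a live segment with $a(S) \leq 2$ has an uncentered array, write this array as its centered part plus its mean. This gives two sums, and in the second one $S$ is dead. By Lemma \ref{Lemma:arrays}, both operations preserve the stated form.

Each step either lowers the number of live segments, or keeps it and centers one more array. So the process stops after a bounded number of steps. At the end, consecutive live segments lie in different classes of $\pi$, and every live segment with $a(S) \leq 2$ has a centered array.

In \eqref{Wick} we may now insert the constraints $v_{S_l} \neq v_{S_{l+1}}$, which hold automatically, and then apply \eqref{Mobius}. Consider the term of a partition $\sigma \geq \pi$. A class of $\sigma$ with no live segment has an unconstrained index and weight $O(t_i)$, so it contributes a bounded scalar factor. The other classes induce a partition of $[m]$. Up to a bounded factor, we are left with a sum as in Lemma \ref{Lemma:reduced}, where $a_l = \max(a(S_l), 1)$ and $d_D$ counts the dead segments in the class. It remains to check \eqref{count}.

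Let $U$ be a class of $\sigma$ with $\ell \geq 1$ live and $d$ dead segments. Consider the live segments $S \not\subset U$ with $a(S) > 1$ that lie between the first and the last live segment of $U$. Let $q$ be their number and $A$ their union. We must show that
\[
a(A) - q \leq \ell - 1 + 2d,
\]
and we may assume $q \geq 1$. The points of $U$ cut $A$ into nonempty pieces $A_1 < \cdots < A_n$. Since $U$ is a union of classes of $\pi$, each piece is enclosed. Suppose that $n'$ of the $n-1$ cuts separate two points of the same segment. Then $\sum r(A_\nu) \leq q + n'$, and admissibility gives
\[
a(A) \leq \sum_{\nu=1}^n (1 + r(A_\nu)) \leq n + q + n'.
\]
The space between $A_\nu$ and $A_{\nu+1}$ contains a point of $U$, and hence the whole segment of that point. This segment is neither the first nor the last live segment of $U$, so $n - 1 \leq \ell - 2 + d$. For the $n'$ special cuts it must be dead, so $n' \leq d$. Therefore $n + n' \leq \ell - 1 + 2d$, as required.
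\end{proof}

\begin{Notation}
A function $I \mapsto y(I) \in L^0(\mc{A}(I))$, not necessarily additive, is \emph{$p$-tame} if for every $\kappa \in (0,1]$ there are a $K$ and a splitting $y = b + z$ into two such functions, with $b$ being $K$-regular and $z$ being $(p, \kappa)$-sparse on every subdivision.
\end{Notation}

\begin{Lemma}
\label{Lemma:tame}
If $X^{(j)} \in L^p$, then $X^{(j)}$ is $p$-tame. The product of a $p$-tame and a $p'$-tame function is $(1/p + 1/p')^{-1}$-tame.
\end{Lemma}

\begin{proof}
Write $X = X^{(j)}$, let $\nu$ be its free L\'evy measure, and put $t = \abs{I}$. Take $u \geq 1$ with $\nu(\abs{x} > u) \leq 1/4$, and split $\nu$ at $\abs{x} = u$ in the free L\'evy--Khintchine formula \cite{BV93}. We see that $X(I)$ has the same distribution as $Y + s f s$. Here $s$ is as in \eqref{model}, and the distribution of $f$ away from $0$ is $t \nu|_{\set{\abs{x} > u}}$. Moreover $\norm{Y} \leq K$, $\abs{\state{Y}} \leq K t$ and $\state{Y^2} \leq K t$, where $K$ depends on $u$ but not on $t$.

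Take first $t = 1$, so that $s f s \in L^p$. Let $e$ be the support of $f$. The nonzero spectrum of $g = e s^2 e$ is that of a free Poisson variable of rate at most $1/4$, so $g \geq e/4$. Hence $f = g^{-1} e s (s f s) s e g^{-1} \in L^p$. Thus $\int_{\abs{x} > 1} \abs{x}^p \, d\nu < \infty$ if $p < \infty$, and $\nu$ has compact support if $p = \infty$. (More general results of this kind are in \cite{Kit26}.)

Now let $z(I) = X(I) 1_{(2K, \infty)}(\abs{X(I)})$ and $b(I) = X(I) - z(I)$. For every $\lambda \geq 0$,
\[
\state{1_{(\lambda, \infty)}(\abs{z(I)})} \leq \state{1_{(\lambda/2, \infty)}(\abs{s f s})} \leq \state{1_{(\lambda/8, \infty)}(\abs{f})}.
\]
So $z$ is $(p, \kappa)$-sparse when $u$ is large. The distribution functions of $Y + s f s$ and $Y$ differ by at most $\rk(s f s) \leq t$. Integrating the functions $x 1_{[-2K, 2K]}(x)$ and $x^2 1_{[-2K, 2K]}(x)$, which have bounded variation, we get $\state{b(I)} = \state{Y} + O(t)$ and $\state{b(I)^2} = \state{Y^2} + O(t)$. So $b$ is regular.

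For a product, write $y y' = b b' + z y' + b z'$. First split $y$ so that $z y'$ is as sparse as required; this follows from H\"older's inequality and one fixed splitting of $y'$. Then split $y'$ so that $b z'$ is as sparse as required.
\end{proof}

\begin{Lemma}
\label{Lemma:approx}
Let $p_1, \ldots, p_k$ be admissible for $\pi$, let $y^{(j)}$ be $p_j$-tame, and let $\eta > 0$. Choose splittings $y^{(j)} = b^{(j)} + z^{(j)}$ one after another, starting with the positions where $p_j = 0$. If each $\kappa$ is small enough given the earlier choices, then
\[
\St_\pi(\Sigma \mb{y}, \mc{S}) - \St_\pi(\Sigma \mb{b}, \mc{S}) \in \mc{N}(\eta, \eta)
\]
for all $\mc{S}$ and all refinements $\mc{T}$ used to form $\Sigma$, including $\mc{T} = \mc{S}$.
\end{Lemma}

\begin{proof}
Replacing $y^{(j)}$ by $b^{(j)}$ changes the sum by a similar sum with $\Sigma z^{(j)}$ in position $j$. If $p_j = \infty$, this is $0$. If $p_j = 0$, then $j$ lies in the first or the last run, so all factors on one side of $j$ have the index $v_j$. The change then has the form $\sum_i T'_i (\Sigma z^{(j)})_i T''_i$, and its rank is at most $\kappa$.

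Once these positions are regular, we may set their exponents to $\infty$. At each later step, Lemma \ref{Lemma:arrays} shows that $\kappa^{-1/p_j} \Sigma z^{(j)}$ and the other arrays have the types required in Lemma \ref{Lemma:tight}, with constants independent of $\kappa$. So the change lies in $\mc{N}(\eta/k, \kappa^{1/p_j} \lambda)$, with $\lambda$ independent of $\kappa$.
\end{proof}

\begin{Notation}
For $\pi \in \NC(k)$, let $\pi'$ be its restriction to the union of the outer classes. In $\St_{\pi'}$ only the corresponding sub-tuple is used. Put
\[
y^B_i = \prod_{j \in B} y^{(j)}_i, \qquad m(\mb{y}, \mc{S}) = \prod_{C \text{ inner}} \ \sum_{i=1}^N \state{y^C_i},
\]
the first product being taken in increasing order.
\end{Notation}

\begin{Lemma}
\label{Lemma:regular}
Let $b^{(1)}, \ldots, b^{(k)}$ be $K$-regular arrays on a subdivision $\mc{T}$.
\begin{enumerate}
\item
If $\mc{T}$ refines $\mc{S}$, then $\norm{\St_\pi(\mb{b}, \mc{T}) - \St_\pi(\Sigma \mb{b}, \mc{S})}_2^2 \lesssim \delta(\mc{S})$.
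\item
If $\pi$ has a crossing, then $\norm{\St_\pi(\mb{b}, \mc{T})}_2^2 \lesssim \delta(\mc{T})$.
\item
If $\pi \in \NC(k)$, then $\norm{\St_\pi(\mb{b}, \mc{T}) - m(\mb{b}, \mc{T}) \St_{\pi'}(\mb{b}, \mc{T})}_2^2 \lesssim \delta(\mc{T})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T = \sum c(\bar{v}) \mb{b}_{\bar{v}}$ with $\abs{c} \leq 1$. The cumulant expansion of $\state{T T^*}$ runs over $\rho \in \NC(2k)$ and indices $u_V$, $V \in \rho$. By \eqref{cumulant}, each term is $O(\prod_V t_{u_V})$, where the $t_i$ are the lengths in $\mc{T}$. So $\norm{T}_2 \lesssim 1$. Moreover, the terms in which two different classes of $\rho$ have their intervals inside the same interval of $\mc{S}$ add up to $O(\delta(\mc{S}))$.

The coefficient of $\mb{b}_{\bar{v}}$ in (1) vanishes unless two different entries of $\bar{v}$ lie in the same interval of $\mc{S}$. This proves (1).

For $T = \St_\pi(\mb{b}, \mc{T})$, the same observation with $\mc{S} = \mc{T}$ shows that, up to $O(\delta(\mc{T}))$, only those $\rho$ contribute whose restriction to $[k]$ is $\pi$. If $\pi$ has a crossing there are none, which proves (2). If $\pi$ has an inner singleton, it is also a singleton of every such $\rho$. So $\norm{T}_2^2 \lesssim \delta(\mc{T})$ when the array in that position is centered.

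For (3) we use induction on the number of inner classes. If there are any, one of them, $C$, is an interval. Treat it as a singleton carrying the regular array $b^C$. We have just estimated the contribution of the centered part of $b^C$. The mean multiplies each term of the sum for $\pi$ with $C$ removed by
\[
\sum_{i \text{ not in } \bar{v}} \state{b^C_i} = \sum_i \state{b^C_i} + O(\delta(\mc{T})).
\]
The error is $O(\delta(\mc{T}))$ in $L^2$ by the first paragraph, and the induction hypothesis applies to the main term.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
For tame functions with admissible exponents, Lemmas \ref{Lemma:approx} and \ref{Lemma:regular}(1) give
\begin{equation}
\label{refine}
\St_\pi(\mb{y}, \mc{T}) - \St_\pi(\Sigma \mb{y}, \mc{S}) \to 0 \quad \text{in measure as } \delta(\mc{S}) \to 0,
\end{equation}
uniformly in the refinement $\mc{T}$. The $X^{(j)}$ are tame by Lemma \ref{Lemma:tame}, and $\Sigma \mb{X} = \mb{X}$. Comparing two subdivisions with their common refinement, we see that $\St_\pi(\mb{X}, \mc{S})$ is a Cauchy net. So $\St_\pi(\mb{X})$ exists. All exponents are admissible for $\hat{1}$, so in particular $\Delta(B; \mb{X})$ exists, on $[0,1)$ and, by rescaling time, on every subinterval. If $\pi$ has a crossing, then $\St_\pi(\mb{X}) = 0$ by Lemmas \ref{Lemma:approx} and \ref{Lemma:regular}(2).

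Let $\pi$ be noncrossing, and let $C$ be an inner class. Since $\sum_{j \in C} 1/p_j \leq 1$, Lemma \ref{Lemma:arrays} gives $\state{X_i^{C'}} = O(t_i)$ for all nonempty $C' \subset C$. So the joint cumulant of the $X^{(j)}_i$, $j \in C$, equals $\state{X^C_i} + O(t_i^2)$. These cumulants add up to $R(C; \mb{X})$, because mixed cumulants vanish. Hence
\[
m(\mb{X}, \mc{S}) \to \prod_{C \text{ inner}} R(C; \mb{X}).
\]
By Lemma \ref{Lemma:arrays} again, replacing one $X^{(j)}$ by its regular part changes $m$ by $O(\kappa^{1/p_j})$ if $p_j < \infty$ and $j$ is in an inner class, and not at all otherwise.

A set enclosed for $\pi'$ is enclosed for $\pi$ and has the same runs. So the exponents are admissible for $\pi'$, and $\St_{\pi'}(\mb{X})$ exists. We can therefore choose one tuple $\mb{b}$ in Lemma \ref{Lemma:approx} that approximates $\St_\pi$, $\St_{\pi'}$ and $m$ at the same time, uniformly in $\mc{S}$. Lemma \ref{Lemma:regular}(3) now gives
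\[
\St_\pi(\mb{X}) = \prod_{C \text{ inner}} R(C; \mb{X}) \cdot \St_{\pi'}(\mb{X}).
\]

Finally, let $y^{(l)}(I) = \prod_{j \in B_l} X^{(j)}(I)$. This function is $q_l$-tame, where $1/q_l = \sum_{j \in B_l} 1/p_j$. Any union of $n \geq 1$ of the classes $B_2, \ldots, B_{o-1}$ is enclosed for $\pi$ and has $n$ runs. So $q_1, \ldots, q_o$ are admissible for $\hat{0}$, and \eqref{refine} applies to $\hat{0}$ and $\mb{y}$. Let $\delta(\mc{T}) \to 0$ with $\mc{S}$ fixed. Then $\St_{\hat{0}}(\mb{y}, \mc{T}) = \St_{\pi'}(\mb{X}, \mc{T})$ tends to $\St_{\pi'}(\mb{X})$, and $(\Sigma y^{(l)})_i$ tends to $\Delta(B_l; \mb{X})(I_i)$. Letting $\delta(\mc{S}) \to 0$, we conclude that $\psi(\Delta(B_1; \mb{X}), \ldots, \Delta(B_o; \mb{X}))$ exists and equals $\St_{\pi'}(\mb{X})$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
Fix an enclosed set $A$ violating \eqref{adm}, and put $r = r(A)$. For $j \in A$ choose $\beta_j \geq 0$, with $\beta_j < 1/p_j$ if $p_j < \infty$ and $\beta_j = 0$ otherwise, such that
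\[
\beta = \sum_{j \in A} \beta_j > \frac{1 + r}{2}.
\]
If some class disjoint from $\overline{A}$ has points on both sides of $A$, let $U$ be that class. Otherwise let $U$ be the union of a class lying to the left of $A$ and a class lying to its right. In this proof, implied constants depend only on $k$.

\emph{Step 1: the processes.} Let $G$ be the free product of $k$ groups of order two, with generators $\zeta_1, \ldots, \zeta_k$. Let $\mc{A}$ be the free product of $L^\infty([0,1) \times (0,1]) \bar{\otimes} L(G)$ with the algebra of a standard semicircular variable $s$. Put $E_n = (2^{-n}, 2^{1-n}]$. Let $f_j = \sum_{n \geq 1} 2^{n \beta_j} 1_{E_n}$ for $j \in A$, and $f_j = 1$ for $j \in U$. Define
\[
X^{(j)}(I) =
\begin{cases}
s (1_I \otimes f_j \otimes \zeta_j) s, & j \in A \cup U, \\
\abs{I}, & \text{otherwise}.
\end{cases}
\]
By \eqref{model} and truncation of the $f_j$, this is a jointly stationary consistent tuple, and $X^{(j)} \in L^{p_j}$. We call $j$ the \emph{color} of $X^{(j)}$. Colors outside $A \cup U$ are \emph{drift colors}.

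Let $H$ be either the trivial group or the group of all permutations of $[k]$. We will show that
\[
T(\mc{S}) = \sum_{\omega \in H} \St_\pi((X^{(\omega(1))}, \ldots, X^{(\omega(k))}), \mc{S})
\]
is not asymptotically bounded. For trivial $H$ this is the first assertion. For the full group, polarization gives
\[
T(\mc{S}) = 2^{-k} \sum_{\eps \in \set{\pm 1}^k} \eps_1 \cdots \eps_k \, \St_\pi((X_\eps, \ldots, X_\eps), \mc{S}), \qquad X_\eps = \sum_j \eps_j X^{(j)}.
\]
So one of the free L\'evy processes $X_\eps$ proves the second assertion.

\emph{Step 2: localization.} Let $\delta < 4^{-k}/k!$ with $1/(2\delta)$ an integer, and put $t = 2^{-n} \delta$. Let $\mc{S}$ divide $[0, \frac{1}{2})$ into \emph{fine cells} of length $t$, and $[\frac{1}{2}, 1)$ into \emph{coarse cells} of length $\delta$. Assign to each $j \in A$ a coarse cell $J_j$, so that $J_j = J_{j'}$ exactly when $j$ and $j'$ are in the same class of $\pi$. Put $F_j = J_j \times E_n$ for $j \in A$, and $F_j = [0, \frac{1}{2}) \times (0,1]$ for $j \in U$.

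There is a trace-preserving automorphism $\alpha_j$ of $\mc{A}$ that changes the sign of $\zeta_j$ outside $F_j$ and fixes the other generators. Each term of $T(\mc{S})$ contains each color once. So applying $(\mathrm{id} + \alpha_j)/2$ has the effect of restricting color $j$ to $F_j$. Doing this for all $j \in A \cup U$ gives an operator $2^{n \beta} T_n$, and
\begin{equation}
\label{local}
T(\mc{S}) \in \mc{N}(\eta, \lambda) \quad \Longrightarrow \quad 2^{n\beta} T_n \in \mc{N}(2^k \eta, \lambda).
\end{equation}
Each nonzero term of $T_n$ is a positive number, coming from the drift colors, times a word containing one letter
\[
x^{(j)}_i = s (1_{Q_i} \otimes \zeta_j) s
\]
of each color $j \in A \cup U$. Here $i$ is a fine cell and $Q_i = I_i \times (0,1]$ if $j \in U$, while $i$ is the cell $J_j$ and $Q_i = F_j$ if $j \in A$. In both cases $Q_i$ has measure $t$.

\emph{Step 3: patterns.} Group consecutive letters with the same cell into \emph{syllables} $x^w_i$, where $w$ is a string of distinct colors. We have $\norm{x^w_i} \lesssim 1$ and $\rk x^w_i \leq t$. By \eqref{model}, every nonzero term in the cumulant expansion of a moment of letters is a power of $t$, and such a term can occur only if the product of the corresponding $\zeta_j$ is the identity of $G$. Hence syllables are centered, they are orthogonal for different $w$, and $\norm{x^w_i}_2^2 \asymp t$. By freeness, different words are orthogonal, and a word with $m$ syllables has squared $L^2$ norm $\asymp t^m$.

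The \emph{pattern} of a word is $P = (\bar{w}, \sigma)$, where $\bar{w} = (w_1, \ldots, w_m)$ lists the strings, and $\sigma$ is the partition of the fine syllables according to their cells. Let $Z_P$ be the sum of all words with pattern $P$. The fine cells have equal lengths, so $T_n = \sum_P c_P Z_P$ for some $c_P \geq 0$. Put
\[
Y_P = \sum_{\sigma' \geq \sigma} Z_{(\bar{w}, \sigma')},
\]
where a term is $0$ if $\sigma'$ connects neighboring syllables. In $Y_P$, the only distinctness constraints are those between neighbors. M\"obius inversion gives
\[
T_n = \sum_P c'_P Y_P, \qquad c'_{(\bar{w}, \sigma)} = \sum_{\sigma' \leq \sigma} \Mob(\sigma', \sigma) \, c_{(\bar{w}, \sigma')}.
\]

\emph{Step 4: a lower bound in measure.} For $l \in [m]$, let $h_l$ be the number of classes $D \in \sigma$ with $l \in \overline{D}$. Call $P$ \emph{covered} if all $h_l \geq 1$. If $h_l = 0$, then $Y_P$ factors through the coarse syllable in position $l$, so $\rk Y_P \leq t$. Therefore $T_n$ differs from
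\[
\tilde{T}_n = \sum_{P \text{ covered}} c'_P Y_P
\]
by an operator of rank $O(t)$.

Put $N_P = t^{(m - \abs{\sigma})/2}$. The $Z_P$ are orthogonal and have $\asymp t^{-\abs{\sigma}}$ terms. So
\[
\norm{Z_P}_2 \asymp N_P, \qquad \norm{Y_P - Z_P}_2 \lesssim \sqrt{t} \, N_P.
\]
For covered $P$ we also have $\norm{Y_P} \lesssim N_P$. To see this, apply Lemma \ref{Lemma:norm} to $\sigma$, with the coarse syllables added as singletons. Give weight $t$ to the fine cells and weight $1$ to the cells $J_j$, so that $\Lambda = k+1$ and $\tau_l = t^{h_l}$. Take for $y_l$ a small constant times $t^{(h_l - 1)/2} x^{w_l}_{v_l}$. Take $c = \prod_{D \in \sigma} t^{(1 - |\overline{D}|)/2}$ on the multi-indices occurring in $Y_P$, and $c = 0$ on the others. Since $\sum_l h_l = \sum_D |\overline{D}|$, the resulting sum is a constant times $Y_P / N_P$.

Let $\Xi_n$ be the maximum of $\abs{c'_P} N_P$ over the covered patterns. For small $t$ we have shown that $\norm{\tilde{T}_n} \lesssim \Xi_n \lesssim \norm{\tilde{T}_n}_2$. So there is a $\gamma > 0$, depending only on $k$, such that whenever $\Xi_n > 0$,
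\begin{equation}
\label{flat}
\state{1_{(\gamma \Xi_n, \infty)}(|\tilde{T}_n|)} \geq \gamma.
\end{equation}

\emph{Step 5: one coefficient is not small.} Let $\bar{w}$ consist of the part of $U$ to the left of $A$, the $r$ runs of $A$, and the part of $U$ to the right of $A$, each in increasing order. Let $P_1$ be the pattern in which the two fine syllables have the same cell, and $P_2$ the pattern in which they do not. Then $P_1$ is covered, $N_{P_1} = t^{(r+1)/2}$, and $c'_{P_1} = c_{P_1} - c_{P_2}$.

Let $d$ be the number of drift colors, and $e$ the number of classes of $\pi$ that meet $A$. Suppose that $\omega \in H$ contributes to the coefficient of a given word with pattern $P_i$. This word occupies $e + i$ cells. So exactly $g_i = \abs{\pi} - e - i$ classes of $\pi$ carry only drift colors, and only their indices are summed. Such a class of size $b$ contributes at most $\delta^{b-1}$. It contributes at least $\delta^{b-1}/4$, since at least $1/(4\delta)$ coarse cells are available to it. There are now two possibilities.
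\begin{enumerate}
\item[(a)]
A drift color shares a class with a color from $U$. Then the contribution of $\omega$ is at most $t$.
\item[(b)]
This does not happen. Then the contribution lies between $4^{-k} \delta^{d - g_i}$ and $\delta^{d - g_i}$.
\end{enumerate}
The identity permutation makes a contribution of kind (b) to $P_1$ or to $P_2$. If some $\omega$ makes one to $P_1$, then, as $g_2 = g_1 - 1$,
\[
c'_{P_1} \geq (4^{-k} - k! \, \delta) \, \delta^{d - g_1} - k! \, t.
\]
Otherwise $-c'_{P_1} \geq 4^{-k} \delta^{d - g_2} - k! \, t$. In either case $\liminf_n \abs{c'_{P_1}} > 0$ for fixed $\delta$. Since $\beta > (r+1)/2$, it follows that $2^{n \beta} \Xi_n \to \infty$.

By \eqref{flat}, for every $\lambda$ and every $\delta$ as above, $2^{n\beta} T_n \notin \mc{N}(\gamma/2, \lambda)$ when $n$ is large. By \eqref{local}, $T(\mc{S}) \notin \mc{N}(2^{-k-1} \gamma, \lambda)$. The mesh $\delta$ can be arbitrarily small, while $\gamma$ depends only on $k$. So $T(\mc{S})$ is not asymptotically bounded.
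\end{proof}

\begin{Remark}[Uniform subdivisions]
The theorem concerns the limit over all subdivisions, which is the definition in \cite{Ans02}. The counterexamples use two different cell lengths, and we do not determine the critical exponent of a general $\pi$ along uniform subdivisions alone. For $\psi_k$, $k \geq 3$, it is unchanged. Indeed, take $A = \set{2, \ldots, k-1}$ above. There are no drift colors, and each color in $A$ has its own coarse cell. So $T_n$ stays the same if the coarse cells are also cut into cells of length $t$. Thus for every $p < 2(k-2)/(k-1)$ there is a free L\'evy process in $L^p$ for which $\psi_k$ fails to exist even along uniform subdivisions.
\end{Remark}

\end{document}
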